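\documentclass[twoside,10pt]{article}

\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}


\begin{document}

\title{Hyperbolic products without the Morse lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foertsch and Schroeder showed that the hyperbolic product of two proper geodesic hyperbolic spaces is again such a space, and they determined its boundary. We give a short proof which treats basepoints and Busemann functions together and does not use the stability of quasi-geodesics. It also shows that the metric of the product is $\sqrt2$ times the maximum metric, up to an explicit additive error.
\end{abstract}

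\section{Introduction}

Let $X_1$ and $X_2$ be proper geodesic hyperbolic spaces, with distances written $|xy|$. For functions $h_i:X_i\to\mathbb{R}$ put
\[
Y:=\big\{(x_1,x_2)\in X_1\times X_2 \;\big|\; h_1(x_1)=h_2(x_2)\big\}.
\]
This set carries the maximum metric and the Euclidean product metric,
\[
|xy|:=\max_i|x_iy_i|,\qquad d_e(x,y):=\big(|x_1y_1|^2+|x_2y_2|^2\big)^{1/2}.
\]
Let $d(x,y)$ be the infimum of the $d_e$-lengths of curves in $Y$ from $x$ to $y$. For the two choices of $h_i$ below, $(Y,d)$ is the {\it hyperbolic product} of Foertsch and Schroeder \cite{fs1}, to whom both theorems are due. We refer to the first choice as the {\it pointed case}.

\begin{theorem}\label{thm1}
If $h_i$ is the distance from a point $z_i\in X_i$, $i=1,2$, then $(Y,d)$ is proper, geodesic and hyperbolic, and there is a natural homeomorphism $\partial Y\to\partial X_1\times\partial X_2$.
\end{theorem}

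In the {\it limit case} the basepoints lie at infinity.

\begin{theorem}\label{thm2}
If $h_i$ is the Busemann function of a ray ending at $u_i\in\partial X_i$, $i=1,2$, then $(Y,d)$ is proper, geodesic and hyperbolic, and there is a natural homeomorphism $\partial Y\to\partial X_1\wedge\partial X_2$.
\end{theorem}

Our proof goes through the estimate
\begin{equation}\label{main}
|xy|-6\delta\;\le\;\tfrac1{\sqrt2}\,d(x,y)\;\le\;|xy|+12\delta\qquad(x,y\in Y),
\end{equation}
where $\delta>0$ is a common constant for the factors in the four point condition (\ref{four}). This condition passes easily to the maximum metric on $Y$, and it survives additive errors. So there is no need to locate the geodesics of $(Y,d)$.

\begin{remark}\rm
\begin{description}
\item[i)] The smashed product $\partial X_1\wedge\partial X_2$ is the quotient of $\partial X_1\times\partial X_2$ in which all pairs $(\xi_1,\xi_2)$ with $\xi_1=u_1$ or $\xi_2=u_2$ become one point. ``Natural'' means that the limit of a sequence in $Y$ is sent to the limit of its pair of coordinates; see the end of Section \ref{sec-boundary}.

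\item[ii)] The proof in \cite{fs1} works with the length metric of the maximum metric. It locates geodesics by a Morse type estimate and then studies distance functions along them. In \cite{fs2} the same authors observed that the maximum metric on $Y$ inherits hyperbolicity directly. To reach $d$, both \cite{fs1} and the preprint version of \cite{fs2} appeal to the bilipschitz invariance of hyperbolicity among length spaces, which rests on the Morse lemma. Some argument is needed at this point, since $(Y,d_e)$ need not be hyperbolic (Example 1 of that preprint).

\item[iii)] Two steps are done differently here. The short induction in Lemma \ref{lem-length} replaces both the Morse type estimate and the invariance theorem. The boundary is found by one compactness argument, with no limits of geodesics in $Y$ and no continuity estimates. The other ingredients are borrowed. Formula (\ref{min}) expresses the observation of \cite{fs2}. The curve in Lemma \ref{lem-curve} and the limit argument for properness are adapted from \cite{fs1}. Lemma \ref{lem-four} is Gromov's change of basepoint argument \cite{g}, and iterating the hyperbolicity inequality along a chain is also a classical device. For Gromov products based at a Busemann function see \cite[Chapter 3]{bs}. All of these are proved below in the form needed.

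\item[iv)] Ferragut \cite{fe} proved a distance formula in the spirit of (\ref{main}) for horospherical products $\{h_1+h_2=0\}$, assuming convexity and geodesic completeness of the factors. For CAT$(-1)$ factors, Foertsch \cite{fo} has recently studied another length metric on the set $Y$. Neither result is used here.
\end{description}
\end{remark}

\noindent{\it Outline of the paper:} Section \ref{sec-prelim} concerns a single space and states the textbook facts on hyperbolicity that we quote. Section \ref{sec-product} shows that $(Y,d)$ is proper, geodesic and hyperbolic, and Section \ref{sec-boundary} identifies its boundary. The two theorems are proved simultaneously.

\section{Preliminaries}\label{sec-prelim}

\subsection{Hyperbolicity}

A geodesic space is hyperbolic, that is, has uniformly thin triangles, if and only if for some $\delta>0$ it satisfies the {\it four point condition}
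\begin{equation}\label{four}
|xy|+|pq|\le\max\big\{|xp|+|yq|,\;|xq|+|yp|\big\}+2\delta\qquad\forall\,x,y,p,q
\end{equation}
(see \cite[III.H.1.22]{bh}). For a $1$-Lipschitz function $h$ on any metric space put
\[
(x\cdot y)_h:=\tfrac12\big(h(x)+h(y)-|xy|\big).
\]
The Lipschitz condition gives
\begin{equation}\label{lip}
h(x)-|xy|\;\le\;(x\cdot y)_h\;\le\;\min\{h(x),h(y)\}.
\end{equation}
If $h$ is the distance from $q$, then $(x\cdot y)_h$ is the Gromov product $(x\cdot y)_q$, and (\ref{four}) for this $q$ reads
\begin{equation}\label{hyp}
(x\cdot y)_h\;\ge\;\min\big\{(x\cdot p)_h,\,(p\cdot y)_h\big\}-\delta\qquad\forall\,x,y,p.
\end{equation}

\begin{lemma}\label{lem-four}
If (\ref{hyp}) holds for one function $h$, then (\ref{four}) holds with $\delta$ replaced by $2\delta$.
\end{lemma}
\begin{proof}
After exchanging $x$ with $y$ and $p$ with $q$ as necessary, $(x\cdot p)_h$ is the largest of $(x\cdot p)_h$, $(x\cdot q)_h$, $(y\cdot p)_h$, $(y\cdot q)_h$. Then $(x\cdot y)_h\ge(y\cdot p)_h-\delta$ and $(p\cdot q)_h\ge(x\cdot q)_h-\delta$. In the sum of these inequalities the values of $h$ cancel, leaving $|xy|+|pq|\le|xq|+|yp|+4\delta$.
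\end{proof}

\subsection{The boundary and Busemann functions}\label{subsec-boundary}

Let $X$ be a proper geodesic space satisfying (\ref{four}), and let $z\in X$. We quote the following from \cite[III.H.3]{bh}. The space $\overline X=X\cup\partial X$ is compact and metrizable, and $X$ is open and dense in it. Every geodesic ray converges to a point of $\partial X$, and every point of $\partial X$ is the limit of a ray from $z$. If sequences $x^n,y^n\in X$ converge to $\xi,\eta\in\overline X$, then
\begin{equation}\label{conv}
(x^n\cdot y^n)_z\to\infty\quad\Longleftrightarrow\quad\xi=\eta\in\partial X.
\end{equation}

We consider two kinds of functions $h:X\to I$. In the pointed case, $h(x)=|xz|$ and $I=[0,\infty)$. In the limit case, $I=\mathbb{R}$ and
\[
h(x)=\lim_{t\to\infty}\big(|x\gamma(t)|-t\big)
\]
is the Busemann function of a ray $\gamma$ from $z$ to $u\in\partial X$. (Passing to a subray adds any prescribed positive constant to $h$, so allowing additive constants would yield no further sets $Y$.) In both cases $h$ is $1$-Lipschitz, $h(z)=0$, and (\ref{hyp}) holds. In the limit case the last assertion follows from $(x\cdot y)_h=\lim_{t\to\infty}[(x\cdot y)_{\gamma(t)}-t]$.

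\begin{definition}
A descent from $x$ is a $1$-Lipschitz curve $\alpha:I\to X$ with $\alpha(h(x))=x$ and $h(\alpha(t))=\min\{t,h(x)\}$ for all $t\in I$.
\end{definition}

Every point $x$ has a descent. In the pointed case take a geodesic from $z$ to $x$ and continue it as a constant. In the limit case, geodesics $\sigma_n$ from $x$ to $\gamma(n)$ subconverge to a ray $\sigma$ by the Arzel\`a--Ascoli theorem. From $|\sigma_n(s)\gamma(n)|-n=|x\gamma(n)|-n-s$ we get $h(\sigma(s))=h(x)-s$, so $\alpha(t)=\sigma(\max\{h(x)-t,0\})$ is a descent.

The two products are related by
\begin{equation}\label{g}
(x\cdot y)_z=(x\cdot y)_h+g(x)+g(y),\qquad\mbox{where}\quad g(x):=\tfrac12\big(|xz|-h(x)\big)\ge0 .
\end{equation}
In the pointed case $g=0$. In the limit case $g$ detects the point $u$.

\begin{lemma}\label{lem-u}
In the limit case, let $x^n\in X$ converge to $\xi\in\overline X$. Then $g(x^n)$ tends to $\infty$ if $\xi=u$, and is bounded otherwise.
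\end{lemma}
\begin{proof}
Since $g(x)=\lim_{t\to\infty}(x\cdot\gamma(t))_z$, there are $t_n\ge n$ such that $g(x^n)$ differs from $(x^n\cdot\gamma(t_n))_z$ by at most $1$. By (\ref{conv}), $g(x^n)\to\infty$ if and only if $\xi=u$. The same applies to every subsequence.
\end{proof}

\subsection{A length estimate}

The next lemma says that, up to a constant, a Lipschitz curve cannot cover distance faster than it is allowed to change $h$.

\begin{lemma}\label{lem-length}
Let $h$ be a $1$-Lipschitz function on a metric space, satisfying (\ref{hyp}). Let $c$ be a $2$-Lipschitz curve from $x=c(0)$ to $y=c(\ell)$ such that $h\circ c$ is $1$-Lipschitz. Then $|xy|\le\ell+6\delta$.
\end{lemma}
\begin{proof}
We claim that
\[
(x\cdot c(s))_h\ge h(x)-s-2\delta\qquad\forall\,s\in[0,\ell].
\]
For $s\le\delta$ this follows from (\ref{lip}). If it holds for some $s\le\ell-\delta$, then (\ref{hyp}) gives it for $s+\delta$, because by (\ref{lip})
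\[
(c(s)\cdot c(s+\delta))_h\ge h(c(s))-2\delta\ge h(x)-s-2\delta .
\]
This proves the claim. Reversing $c$ we get $(c(s)\cdot y)_h\ge h(y)-(\ell-s)-2\delta$. The two lower bounds agree at $s=\frac12(\ell+h(x)-h(y))\in[0,\ell]$. For this $s$, (\ref{hyp}) yields $(x\cdot y)_h\ge\frac12(h(x)+h(y)-\ell)-3\delta$, which is the assertion.
\end{proof}

\section{The hyperbolic product}\label{sec-product}

Let $h_i:X_i\to I$ be as in either theorem, and let both factors satisfy (\ref{four}). The objects of Section \ref{subsec-boundary} belonging to $X_i$ carry the index $i$. Put $z:=(z_1,z_2)$ and $h(x):=h_1(x_1)=h_2(x_2)$ for $x\in Y$. Gromov products, Lipschitz conditions and descents in $Y$ always refer to the maximum metric. The function $h$ is $1$-Lipschitz, and
\begin{equation}\label{min}
(x\cdot y)_h=\min_i\,(x_i\cdot y_i)_{h_i}.
\end{equation}
Hence $Y$ inherits (\ref{hyp}) from the factors. The descents from $x\in Y$ are exactly the pairs of descents from $x_1$ and $x_2$.

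It is convenient to rescale. Let $e:=d_e/\sqrt2$, so that $\rho:=d/\sqrt2$ is the infimum of $e$-lengths. Since $e(x,y)$ is the quadratic mean of $|x_1y_1|$ and $|x_2y_2|$,
\begin{equation}\label{e}
|h(x)-h(y)|\;\le\;e(x,y)\;\le\;|xy|\;\le\;2\,e(x,y).
\end{equation}
Nothing else about the metric $e$ will be used. The proof therefore applies, with the same constants, to $2^{-1/p}$ times the $\ell^p$ product metric for every $p\in[1,\infty]$.

\begin{lemma}\label{lem-curve}
Let $\alpha,\beta$ be descents from $x,y\in Y$. Suppose that $t\in I$, $|\alpha(t)\beta(t)|\le r$ and $t+\frac r2\le\min\{h(x),h(y)\}$. Then
\[
\rho(x,y)\le h(x)+h(y)-2t+2r .
\]
\end{lemma}
\begin{proof}
Let $\sigma_i$ be a unit speed geodesic in $X_i$ from $\alpha_i(t)$ to $\beta_i(t)$. Its length is at most $r$, so $h_i\circ\sigma_i\le t+\frac r2\le\min\{h(x),h(y)\}$. Therefore
\[
(\sigma_1,\;\alpha_2\circ h_1\circ\sigma_1)\qquad\mbox{and}\qquad(\beta_1\circ h_2\circ\sigma_2,\;\sigma_2)
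\]
are $1$-Lipschitz curves in $Y$. The first leads from $\alpha(t)$ to $(\beta_1(t),\alpha_2(t))$, and the second from there to $\beta(t)$. By (\ref{e}) each has $e$-length at most $r$. The descents join $\alpha(t)$ to $x$ and $\beta(t)$ to $y$, with $e$-lengths $h(x)-t$ and $h(y)-t$.
\end{proof}

We can now prove (\ref{main}).

\begin{proposition}\label{prop-main}
For all $x,y\in Y$ we have $|xy|-6\delta\le\rho(x,y)\le|xy|+12\delta$.
\end{proposition}
\begin{proof}
By (\ref{e}), Lemma \ref{lem-length} applies to every curve in $Y$ parameterized by $e$-arclength. This is the lower bound.

For the upper bound choose descents $\alpha,\beta$ from $x,y$ and put $t:=(x\cdot y)_h-2\delta$. By (\ref{lip}), $t+2\delta\le\min\{h(x),h(y)\}$. Suppose that $t\in I$. Then $(\alpha(t)\cdot x)_h=(y\cdot\beta(t))_h=t$ and $(x\cdot y)_h\ge t$, so two applications of (\ref{hyp}) give
\[
t-\tfrac12|\alpha(t)\beta(t)|=(\alpha(t)\cdot\beta(t))_h\ge t-2\delta .
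\]
Thus Lemma \ref{lem-curve} applies with $r=4\delta$ and yields $\rho(x,y)\le|xy|+12\delta$. If $t\notin I$, we are in the pointed case and $(x\cdot y)_h<2\delta$. The descents then meet at $z$, so $\rho(x,y)\le h(x)+h(y)\le|xy|+4\delta$.
\end{proof}

\begin{proposition}\label{prop-hyp}
The space $(Y,\rho)$, and hence $(Y,d)$, is proper, geodesic and hyperbolic.
\end{proposition}
\begin{proof}
Let $x^n$ be a $\rho$-bounded sequence, with descents $\alpha^n$. In the maximum metric the sequence is bounded and $Y$ is proper, being closed in $X_1\times X_2$. By the Arzel\`a--Ascoli theorem we may pass to a subsequence for which, in that metric, $x^n\to x$ and $\alpha^n\to\alpha$ locally uniformly. Then $\alpha$ is a descent from $x$. For $t\in I$ with $t<h(x)$ and for large $n$, Lemma \ref{lem-curve} applies with $r=|\alpha^n(t)\alpha(t)|$, which tends to $0$. Hence
\[
\limsup_{n\to\infty}\rho(x^n,x)\le2\big(h(x)-t\big),
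\]
and letting $t\to h(x)$ gives $\rho(x^n,x)\to0$. If there is no such $t$, we are in the pointed case with $x=z$, and $\rho(x^n,z)\le h(x^n)\to0$. So $(Y,\rho)$ is proper. A proper length space is geodesic \cite[I.3.7]{bh}.

By Lemma \ref{lem-four} the maximum metric satisfies (\ref{four}) with $2\delta$ in place of $\delta$. By Proposition \ref{prop-main}, $\rho$ satisfies it with $20\delta$ in place of $\delta$.
\end{proof}

\section{The boundary of the product}\label{sec-boundary}

Let $\overline Y$ be the compactification of $(Y,\rho)$, and define $g$ on $Y$ as in (\ref{g}), using the maximum metric. Then
\begin{equation}\label{max}
g(x)=\max_i\,g_i(x_i).
\end{equation}
In the limit case, (\ref{e}) shows that $\gamma:=(\gamma_1,\gamma_2)$ is a $\rho$-geodesic ray. Call its endpoint $u$, and note that $|x\gamma(t)|-t\to h(x)$. By Proposition \ref{prop-main}, the quantities $(x\cdot y)_z$ and $g$ differ by bounded amounts from their counterparts for $\rho$. So we may apply (\ref{conv}) and Lemma \ref{lem-u} to them in $\overline Y$.

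Let $K$ be $\overline X_1\times\overline X_2$ in the pointed case. In the limit case let $K$ be the quotient of this product in which the closed set of pairs with $\xi_1=u_1$ or $\xi_2=u_2$ is collapsed to a point. In both cases $K$ is compact and Hausdorff, and we write $[\xi_1,\xi_2]$ for its points. The image $D$ of $\partial X_1\times\partial X_2$ in $K$ is, by compactness, an embedded copy of $\partial X_1\times\partial X_2$ or of $\partial X_1\wedge\partial X_2$, respectively.

Consider the closure of $\{(x,x_1,x_2)\,|\,x\in Y\}$ in $\overline Y\times\overline X_1\times\overline X_2$. Let $G$ be its compact subset of triples $(\xi,\xi_1,\xi_2)$ with $\xi\in\partial Y$. There are two continuous maps
\[
P:G\to\partial Y,\quad(\xi,\xi_1,\xi_2)\mapsto\xi,\qquad\quad
Q:G\to K,\quad(\xi,\xi_1,\xi_2)\mapsto[\xi_1,\xi_2].
\]

\begin{proposition}\label{prop-fibres}
The maps $P$ and $Q$ have the same fibres, $P(G)=\partial Y$, and $Q(G)=D$.
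\end{proposition}
\begin{proof}
In the limit case, (\ref{max}) and Lemma \ref{lem-u} show that a triple in $G$ has $\xi=u$ if and only if $\xi_1=u_1$ or $\xi_2=u_2$. Call these triples {\it exceptional}. They form the fibre of $P$ over $u$ and also the fibre of $Q$ over the collapsed point. The sequence $\gamma(n)$ provides such a triple. In the pointed case no triple is exceptional.

Let $(\xi,\xi_1,\xi_2)$ and $(\eta,\eta_1,\eta_2)$ be non-exceptional triples in $G$, obtained as limits from sequences $x^n,y^n\in Y$. The functions $g,g_1,g_2$ are bounded along these sequences and their coordinates. By (\ref{g}) and (\ref{min}),
\[
(x^n\cdot y^n)_z=\min_i\,(x^n_i\cdot y^n_i)_{z_i}+O(1).
\]
Applying (\ref{conv}) in all three spaces we find
\[
\xi=\eta\quad\Longleftrightarrow\quad\xi_i=\eta_i\in\partial X_i\ \mbox{ for }i=1,2.
\]
Taking the two triples equal shows that $Q(G)\subset D$. The equivalence then says that $P$ and $Q$ have the same fibres.

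The map $P$ is onto because $Y$ is dense in $\overline Y$ and $\overline X_1\times\overline X_2$ is compact. Finally let $\xi_i\in\partial X_i$, with $\xi_i\ne u_i$ in the limit case, and let $\sigma_i$ be a ray from $z_i$ to $\xi_i$. As $g_i(\sigma_i(k))$ is bounded, $h_i(\sigma_i(k))=k-2g_i(\sigma_i(k))\to\infty$. So for every $n\in\mathbb{N}$ there is a point $x^n_i$ on $\sigma_i$ with $h_i(x^n_i)=n$. Since $|x^n_iz_i|\ge n$, we have $x^n_i\to\xi_i$, and $(x^n_1,x^n_2)\in Y$ subconverges to a point of $\partial Y$. Hence $[\xi_1,\xi_2]\in Q(G)$.
\end{proof}

A continuous map from a compact space onto a Hausdorff space is a quotient map. By Proposition \ref{prop-fibres} there is therefore a homeomorphism $\Phi:\partial Y\to D$ with $\Phi\circ P=Q$. It is natural in the following sense, which determines it: if $x^n\in Y$ converges to $\xi\in\partial Y$, then $[x^n_1,x^n_2]\to\Phi(\xi)$ in $K$. Indeed, every accumulation point of $(x^n,x^n_1,x^n_2)$ lies in $P^{-1}(\xi)$. Together with Proposition \ref{prop-hyp}, this proves Theorems \ref{thm1} and \ref{thm2}.

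\end{document}
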